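# Non-Integrable Quantum Spherical Functions as Macdonald Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spherical functions of split quantum symmetric pairs are studied for arbitrary modules over the coideal subalgebra, with no assumption of integrability or finite dimension. We identify them from their residues along the simple roots. For the spin module this gives a quantum Shimura correspondence in every type. Pairing the spin module with the trivial module gives Macdonald functions with root multiplicities 1/2 and 3/2. We then determine all parameters $0<p,t<1$ for which the Macdonald functions of type $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$ with base $p$ are quantum spherical functions. They are exactly $t=p^k$ with $k\in\{\frac14,\frac12,\frac34,1,\frac32,2\}$.

*2020 Mathematics Subject Classification.* Primary 33D80; Secondary 33D52, 17B37.

*Keywords.* Quantum symmetric pairs, matrix-spherical functions, Macdonald polynomials, small $K$-types.

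## 1. Introduction

### 1.1. Background

Macdonald asked in [Mac00] whether his polynomials are spherical functions on quantum groups. We write $p$ for their base and $t=p^k$ for their second parameter, and keep $q$ for the quantum group. For zonal spherical functions the question was answered by Koornwinder [Koo93], Noumi [Nou96] and Letzter [Let04], among others. The remaining cases were treated by Schlösser [Sch26] and Han [Han26]. Outside the Hermitian cases, $2k$ is then a root multiplicity of a symmetric space.

Other values of $k$ require vector-valued functions. Etingof and Kirillov [EK94] obtain every $k$ in type $\mathsf A$ in this way, and Oblomkov and Stokman [OS05] obtain a five-parameter family of Koornwinder polynomials. In type $\mathsf E$ the only values we know of in the literature are $k=\frac12$ and $k=1$. Following [Sch26], where the Koornwinder parameters arising from characters are classified, we call a parameter *geometric* if it arises from spherical functions.

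Meereboer and Schlösser [MS25] developed a general theory of quantum matrix-spherical functions and asked how far Macdonald's polynomials describe them. Their theory concerns integrable modules over the coideal subalgebra. They show that the spin representations and the other sporadic small $K$-types are not integrable, and hence fall outside it. Classically these types belong to nonlinear covering groups, and Oda and Shimeno [OSh17] computed their spherical functions from the radial part of the Casimir element.

We remove the integrability assumption for split pairs, and then answer Macdonald's question in type $\mathsf E$ for all modules at once.

### 1.2. Main results

Let $(\mathbf U,\mathbf B)$ be the split quantum symmetric pair of a reduced irreducible root system $\mathcal R$. For arbitrary $\mathbf B$-modules $V,V'$ and $u\in V\otimes V'$, the Verma module $M(\lambda)$ has a spherical function $e^\lambda\Psi u$ with leading coefficient $u$ (Definition 2.2). We compare $\Psi$ with the Harish-Chandra series $\phi$ of the Macdonald operators, which we call the *Macdonald function*.

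#### 1.2.1. Main results of Part 1

**Theorem A** (Theorem 4.2). *Suppose that the residues of $\Psi$ along the simple roots act on $u$ as those of $\phi$ do. Under the support and injectivity conditions of Theorem 4.2, we have $\Psi u=g\,\phi\,u$, where $g$ is an explicit infinite product independent of $\lambda$.*

Each of these residues is an explicit polynomial in a single generator of $\mathbf B$, acting on both tensor factors. No radial parts have to be computed.

#### 1.2.2. Main results of Part 2

Let $S$ be the spin module of $\mathbf B$ (Definition 5.1). We state the next theorem here for simply laced $\mathcal R$; Section 5 treats all types.

**Theorem B** (Theorems 5.2, 5.4 and 5.6). *Up to an explicit factor independent of $\lambda$, the following spherical functions are Macdonald functions.*

| $V$ | $V'$ | root system | $p$ | $k$ |
|---|---|---|---|---|
| $S$ | $S^*$ | $\mathcal R$ | $q^2$ | $1/2$ |
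| $S$ | trivial | $2\mathcal R$ | $q^4$ | $1/4$ and $3/4$ |
| the quantisation of $\Lambda^{\operatorname{rk}\mathfrak g}\mathfrak g$ | trivial | $2\mathcal R$ | $q^4$ | $3/2$ |

The first line matches the spin spherical functions at $q$ with the zonal spherical functions at $q^{1/2}$. It is a quantum form of the Shimura correspondence, cf. [ABPTV07] and [OSh17]. In type $\mathsf F_4$ it produces Macdonald's untwisted family, which does not occur among the zonal spherical functions.

**Theorem C** (Theorem 6.3). *Let $\mathcal R$ be of type $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$, and let $0<p,t<1$. Then $(p,t)$ is geometric if and only if*
$$t=p^k,\qquad k\in\{\tfrac14,\tfrac12,\tfrac34,1,\tfrac32,2\}.$$

Theorem C allows both quantum symmetric pairs with restricted root system $\mathcal R$, and modules of any dimension. In particular, the constructions of [EK94] and [OS05] have no analogue in type $\mathsf E$.

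Theorem B is an identity of Harish-Chandra series. It gives the coefficients of the polynomial $P_\mu$ to any fixed depth once $\mu$ is far from the walls. We do not claim that every individual $P_\mu$ comes from a simple module. The negative half of Theorem C does cover realisations of that stronger kind (Remark 6.2).

Several ideas below come from earlier work. Spherical functions of Verma modules are studied classically in [SR22], and their limit for large $\lambda$ appears in [Let04]. Recovering a series from its residues goes back to Zamolodchikov [Zam84], and related conditions characterise the Baker–Akhiezer functions of [ES98] and [Cha02]. The series $\phi$ is that of [LS08]. The value $k=2$ is obtained by the argument of [EK94], combined with a restriction theorem as in [Bal11].

### 1.3. Structure

Part 1 consists of Sections 2–4. Sections 2 and 3 show that $\Psi$ and $\phi$ have the same structure of poles, and Section 4 proves Theorem A. Part 2 consists of Sections 5 and 6, which prove Theorems B and C.

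# Part 1. Generalities on spherical functions of arbitrary type

## 2. Spherical Functions of Verma Modules

### 2.1. Notation

We work over $\mathbb C$ with $0<q<1$. Let $\alpha_i$ $(i\in I)$ be the simple roots of $\mathcal R$, let $(a_{ij})$ be the Cartan matrix, $W$ the Weyl group, and $Q\subset P$ the root and weight lattices. Short roots satisfy $\alpha\cdot\alpha=2$. Put
$$q_\alpha=q^{\alpha\cdot\alpha/2},\qquad q_i=q_{\alpha_i},\qquad [x]_i=\frac{q_i^x-q_i^{-x}}{q_i-q_i^{-1}}.$$
We drop the index $i$ in rank one computations, and often use $[x]^2-[x']^2=[x+x'][x-x']$.

The quantum group $\mathbf U$ has generators $E_i,F_i,K_h$. As in [MS25],
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The Verma module $M(\lambda)=\mathbf U^-v_\lambda$ is defined for every complex weight $\lambda$.

### 2.2. Split Quantum Symmetric Pairs

Put $\check E_i=q_i^{-1}E_iK_i^{-1}$. The coideal subalgebra $\mathbf B$ is generated by $B_i=F_i+\check E_i$ $(i\in I)$. Let $x,x'$ denote left and right multiplication by $B_i$, and set
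$$\theta_0=x-x',\qquad \theta_m=x^2-(q_i^m+q_i^{-m})xx'+x'^2-[m]_i^2\quad(m\ge1).$$
For $i\ne j$ the relations of [Let03, §7] and [Kol14, §7] read
$$\theta_0B_j=0,\qquad \theta_1B_j=0,\qquad \theta_0\theta_2B_j=0,\qquad \theta_1\theta_3B_j=0 \tag{2.1}$$
for $a_{ij}=0,-1,-2,-3$ respectively.

**Lemma 2.1.** *The relations (2.1) define $\mathbf B$, and $M(\lambda)$ is a free $\mathbf B$-module with basis $v_\lambda$.*

*Proof.* Choose words $J$ such that the monomials $F_J$ form a basis of $\mathbf U^-$. The leading terms of (2.1) are the Serre relations, so the $B_J$ span the algebra presented by (2.1). The vectors $B_Jv_\lambda$ form a basis of $M(\lambda)$ by triangularity. ∎

Define $\pi_\lambda:\mathbf U^-\to\mathbf B$ by $fv_\lambda=\pi_\lambda(f)v_\lambda$. Equip $M(\lambda)$ with the symmetric contravariant form for which $F_i$ is adjoint to $\check E_i$ and $v_\lambda$ has norm 1. For $\gamma\in Q^+$ choose a basis $(f_a)$ of $\mathbf U^-_{-\gamma}$, and let $S_\gamma$ be the Gram matrix of $(f_av_\lambda)$.

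**Definition 2.2.** For generic $\lambda$ put
$$\Psi=\sum_{\gamma\in Q^+}c_\gamma e^{-\gamma},\qquad c_\gamma=q^{\rho\cdot\gamma}\sum_{a,b}(S_\gamma^{-1})_{ab}\,\pi_\lambda(f_a)\otimes\pi_\lambda(f_b)\in\mathbf B\otimes\mathbf B .$$
For $\mathbf B$-modules $V,V'$ and $u\in V\otimes V'$, we call $e^\lambda\Psi u$ the *spherical function* of $M(\lambda)$ with leading coefficient $u$.

**Remark 2.3.** Let $u=v\otimes v'$, with $V'$ finite-dimensional. By Lemma 2.1 there are $\mathbf B$-linear maps $\eta,\eta'$ on $M(\lambda)$ sending $v_\lambda$ to $v,v'$. The $B_i$ are self-adjoint, so $\eta'^*$ is a $\mathbf B$-linear map from $V'^*$ to the completion of $M(\lambda)$. Here $B_i$ acts on the dual by its transpose. Thus $X\mapsto\eta X\eta'^*$ is a formal elementary matrix-spherical function in the sense of [MS25]. Its $-\rho$-shifted restriction to the torus is $q^{-\rho\cdot\lambda}e^\lambda\Psi u$.

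### 2.3. Resonant Series

Let $T=(\mathbb C^\times)^I$, with coordinates $y_i$ and characters $y^\gamma$ $(\gamma\in Q)$. For a weight $\nu$ define $y_\nu\in T$ by $y_\nu^\gamma=q^{-2\nu\cdot\gamma}$. Then $W$ acts by $wy_\nu=y_{w\nu}$. We regard $\Psi$ as a function of $y=y_{\lambda+\rho}$.

For $\alpha\in\mathcal R^+$ and $n\ge1$ consider the irreducible hypersurface
$$H_{\alpha,n}=\{y\in T: q_\alpha^{2n}y^\alpha=1\}.$$
On it, $s_\alpha$ is the translation $y\mapsto y\,y_{-n\alpha}$. For real $\nu$ we have $y_\nu\in H_{\alpha,n}$ if and only if $\langle\alpha^\vee,\nu\rangle=n$. Write $\operatorname{res}_{\alpha,n}f$ for the restriction of $(1-q_\alpha^{2n}y^\alpha)f$ to $H_{\alpha,n}$.

By $0$ we mean the origin of the coordinates $y_i$, and by $\infty$ the origin of the coordinates $y_i^{-1}$. A Laurent polynomial that is regular at both points is constant.

**Definition 2.4.** Let $A$ be an algebra. A series $\Psi=\sum_\gamma c_\gamma e^{-\gamma}$ with $c_\gamma\in A\otimes\mathbb C(T)$ and $c_0=1$ is *resonant* if:

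- (R1) $c_\gamma\prod_{n\alpha\le\gamma}(1-q_\alpha^{2n}y^\alpha)$ is a Laurent polynomial;
- (R2) $\operatorname{res}_{\alpha,n}\Psi(y)=e^{-n\alpha}\,\Psi(s_\alpha y)\,R_{\alpha,n}(y)$, where $R_{\alpha,n}=\operatorname{res}_{\alpha,n}c_{n\alpha}$;
- (R3) every $c_\gamma$ is regular at $0$ and at $\infty$.

By (R1) and (R3), $c_{n\alpha_i}$ depends only on $y_i$. Hence $R_{i,n}:=R_{\alpha_i,n}$ is a constant. We call $\sum_nc_{n\alpha_i}e^{-n\alpha_i}$ the *$i$-string* of $\Psi$.

**Proposition 2.5.** *The series $\Psi$ of Definition 2.2 is resonant, and the coefficients of $\Psi(\infty)$ are scalars.*

*Proof.* Identify $M(\lambda)$ with $\mathbf U^-$. By the formula for $[E_i,F_j]$, the element $\check E_i$ acts on each weight space as $\partial+y_i\partial'$, with $\partial,\partial'$ independent of $\lambda$. So $S_\gamma$ is a polynomial in $y$ with exponents at most $\gamma$. Induction on
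$$\pi_\lambda(F_if)=B_i\pi_\lambda(f)-\pi_\lambda(\check E_if)$$
shows that, for $f\in\mathbf U^-_{-\gamma}$,
$$\pi_\lambda(f)\in\operatorname{span}\{y^\delta B_J:\ \delta\in Q^+,\ \gamma-\operatorname{wt}(J)-2\delta\in2Q^+\}. \tag{2.2}$$

Let $\mathcal P$ be Kostant's partition function. The determinant formula [DCK90, §1.9] states that, up to a nonzero monomial factor,
$$\det S_\gamma=\prod_{\alpha>0}\prod_{n\ge1}(1-q_\alpha^{2n}y^\alpha)^{\mathcal P(\gamma-n\alpha)} .$$
Counting the parts of all partitions of $\gamma$ gives $\sum_{\alpha,n}\mathcal P(\gamma-n\alpha)\alpha=\mathcal P(\gamma)\gamma$. This is the largest possible degree of $\det S_\gamma$, so the monomial factor is a constant. It follows that $S_\gamma$ is invertible at $0$ and that $y^{-\gamma}S_\gamma$ is invertible at $\infty$.

By (2.2), $\pi_\lambda(f_a)\otimes\pi_\lambda(f_b)$ has exponents at most $\gamma$, and its coefficient of $y^\gamma$ is a multiple of $1\otimes1$. This proves (R3) and the claim about $\Psi(\infty)$.

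Now take a point of $H_{\alpha,n}$ lying on none of the other hypersurfaces. Such points are dense in $H_{\alpha,n}$. The radical of the form then contains a singular vector $\sigma v_\lambda$ of weight $\lambda-n\alpha$, with $\sigma\in\mathbf B$. It generates a submodule $M'\cong M(\lambda-n\alpha)$.

The dimension of $M'_{\lambda-\gamma}$ equals the order of vanishing of $\det S_\gamma$ along a transversal curve. By the Smith normal form, the radical is exactly $M'$ and $S_\gamma^{-1}$ has at most a simple pole. This proves (R1). Moreover, the residue of $S_\gamma^{-1}$ is the inverse of the form on $M'$ obtained by differentiating the contravariant form along the curve.

Differentiate the identity $\langle F_im,m'\rangle=\langle m,\check E_im'\rangle$ for $m,m'\in M'$. The term containing the derivative of $\check E_i$ vanishes, because $m$ lies in the radical. So the derived form is contravariant, and hence a multiple of the form of $M(\lambda-n\alpha)$. Finally,
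$$f\sigma v_\lambda=\pi_{\lambda-n\alpha}(f)\,\sigma v_\lambda\qquad(f\in\mathbf U^-).$$
This gives (R2), with $R_{\alpha,n}$ a multiple of $\sigma\otimes\sigma$. ∎

## 3. Macdonald Functions

### 3.1. Macdonald Operators

Let $d:\mathcal R\to\{1,2\}$ be a constant function. In types $\mathsf B,\mathsf C,\mathsf F$ we also allow the function equal to $1$ on long roots and $2$ on short roots. Then $\mathcal R_d=\{d_\alpha\alpha\}$ is a reduced root system, with root and weight lattices $Q_d\subset P_d$.

Let $k:\mathcal R\to\mathbb R_{>0}$ be $W$-invariant, and set
$$p_\alpha=q_\alpha^{2d_\alpha},\qquad t_\alpha=p_\alpha^{k_\alpha},\qquad z_\alpha=e^{-d_\alpha\alpha},\qquad \rho_k=\tfrac12\sum_{\alpha>0}k_\alpha d_\alpha\alpha,$$
$$\Delta^-=\prod_{\alpha>0}\frac{(z_\alpha;p_\alpha)_\infty}{(t_\alpha z_\alpha;p_\alpha)_\infty}.$$
The monic Macdonald polynomials $P_\mu$ $(\mu\in P_d^+)$ are orthogonal for $\Delta^-\overline{\Delta^-}$, where $\overline{e^\mu}=e^{-\mu}$. Constant $d$ gives the twisted family. For non-constant $d$ all $p_\alpha$ equal $q^4$, and we obtain the untwisted family.

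We use the following facts from [Mac03, §§4.4, 5.3]; see also [LS08]. Put $T_\eta e^\mu=q^{2\eta\cdot\mu}e^\mu$. For every dominant $\omega\in P$ there is an operator $D_\omega=\sum_\eta A_\eta T_\eta$, summed over the weights of the simple module of highest weight $\omega$, such that
$$D_\omega P_\mu=m_\omega(\mu+\rho_k)P_\mu,\qquad m_\omega(\nu)=\sum_{\eta\in W\omega}q^{2\eta\cdot\nu}.$$
The $A_\eta$ expand as power series in the $z_{\alpha_i}$. For $\eta\in W\omega$,
$$A_\eta=q^{-2\omega\cdot\rho_k}\prod_{\alpha\in\mathcal R,\ \langle\alpha^\vee,\eta\rangle>0}\frac{(t_\alpha/z_\alpha;p_\alpha)_{\langle\alpha^\vee,\eta\rangle}}{(1/z_\alpha;p_\alpha)_{\langle\alpha^\vee,\eta\rangle}} . \tag{3.1}$$

### 3.2. The Harish-Chandra Series

**Proposition 3.1.** *There is a scalar resonant series $\phi=\sum_{\gamma\in Q_d^+}\phi_\gamma e^{-\gamma}$ with the following properties.*

1. *For each $\gamma$ and all $\mu\in P_d^+$ sufficiently far from the walls, $\phi_\gamma(y_{\mu+\rho_k})$ is the coefficient of $e^{\mu-\gamma}$ in $P_\mu$.*
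2. *$\phi(\infty)=1/\Delta^-$.*
3. *With the index $i$ omitted, the $i$-string of $\phi$ is*
$$\sum_{m\ge0}\frac{(t;p)_m(ty;p)_m}{(p;p)_m(py;p)_m}\Big(\frac{pz}{t}\Big)^m. \tag{3.2}$$

*Proof.* Write $D_\omega e^{\nu-\rho_k}=\sum_\delta b_\delta(\nu)e^{\nu-\rho_k-\delta}$, so that $b_0=m_\omega$. The eigenvalue equation for $e^{\nu-\rho_k}\phi$ is
$$\big(m_\omega(\nu)-m_\omega(\nu-\gamma)\big)\phi_\gamma=\sum_{0<\delta\le\gamma}b_\delta(\nu-\gamma+\delta)\,\phi_{\gamma-\delta}. \tag{3.3}$$
After division by $q^{2\omega\cdot\nu}$, its coefficients are polynomials in $y=y_\nu$ with exponents between $0$ and $\omega-w_0\omega$.

Take $\omega$ strictly dominant. Then both extreme monomials occur on the left, so (3.3) defines rational functions $\phi_\gamma$ satisfying (R3) and (1). The points in (1) are Zariski dense, so (3.3) holds for every $\omega$.

At $\infty$ only the term $A_{w_0\omega}T_{w_0\omega}$ of $D_\omega$ survives, and at $0$ only the term $A_\omega T_\omega$. Solving the two resulting equations with (3.1) gives
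$$\phi(\infty)=\frac1{\Delta^-},\qquad \phi(0)=\prod_{\alpha>0}\frac{(p_\alpha z_\alpha;p_\alpha)_\infty}{(p_\alpha z_\alpha/t_\alpha;p_\alpha)_\infty}. \tag{3.4}$$

The $m_\omega$ separate the $W$-orbits in $\operatorname{Hom}(P,\mathbb C^\times)$. Hence the factor on the left of (3.3) vanishes for all $\omega$ only where $q^{2(\nu-\gamma)}=q^{2w\nu}$ for some $w\in W$. This locus has codimension one only if $w=s_\alpha$ and $\gamma=n\alpha$, and it is then given by $y\in H_{\alpha,n}$.

On that locus, the derivative of the factor in the direction $\alpha$ is $2\partial_\alpha m_\omega(\nu)$. A generic point has trivial stabiliser in $W$, so this derivative is nonzero for some $\omega$. Induction on $\gamma$ now gives (R1).

The residue of $\phi$ along $H_{\alpha,n}$ satisfies (3.3) and is supported on $\gamma\ge n\alpha$. Its coefficient at $n\alpha$ determines all the others. The series $e^{-n\alpha}\phi(s_\alpha y)$ has the same properties, and (R2) follows.

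In rank one, (3.2) is the standard expansion of the continuous $p$-ultraspherical polynomials. In general, the $i$-string of $\phi$ and (3.2) are both resonant series of rank one. By (3.4) they agree at $0$ and at $\infty$. Suppose their coefficients agree below degree $m$. By (R2), the difference of the $m$-th coefficients has at most one pole, which is simple and lies at $p^my=1$. This difference vanishes at $0$ and at $\infty$, so it is zero. ∎

We write $r_{\alpha,n}$ and $r_{i,n}$ for the residues of $\phi$, and keep $R_{\alpha,n}$ and $R_{i,n}$ for those of $\Psi$.

**Corollary 3.2.** *We have $\Psi(\infty)=G$, where*
$$G=\prod_{\alpha>0}\frac{(q_\alpha^2e^{-2\alpha};q_\alpha^4)_\infty}{(e^{-2\alpha};q_\alpha^4)_\infty}.$$

*Proof.* By Proposition 2.5 we may take $V$ and $V'$ trivial. Let $\lambda\in2P^+$ be far from the walls. Then $M(\lambda)$ agrees with its simple quotient to any prescribed depth, so $e^\lambda\Psi$ agrees to that depth with the zonal spherical function.

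By [Let04, Theorem 8.2], in the conventions of [MS25, §5], the latter is $P_\lambda$ for $d=2$ and $k=\frac12$. Hence $(\epsilon\otimes\epsilon)\Psi=\phi$ for these parameters. Coefficientwise this is a rational identity in $q$ and $y$, so it holds for our numerical $q$. Now apply Proposition 3.1(2). ∎

## 4. Reduction to Rank One

### 4.1. The Simple Residues

Fix $i\in I$. Define polynomials by
$$\chi_0=1,\qquad\chi_1(x)=x,\qquad\chi_{n+2}(x)=(x^2-[n+1]^2)\chi_n(x). \tag{4.1}$$
Then $\chi_n([l])=\prod_{s=0}^{n-1}[l+n-1-2s]$. For $n\ge1$ put
$$\kappa_n=\frac{(-q)^n(q-q^{-1})^{2n}}{(q^2;q^2)_n(q^{2-2n};q^2)_{n-1}},\qquad (l,l')=\begin{cases}(k,\,1-k)&d=1,\\(2k-1,\,0)&d=2,\end{cases} \tag{4.2}$$
where $q,d,k$ stand for $q_i,d_{\alpha_i},k_{\alpha_i}$.

**Lemma 4.1.** *For all $n\ge1$,*
$$R_{i,n}=\kappa_n\,\chi_n(B_i)\otimes\chi_n(B_i),\qquad r_{i,n}=\kappa_n\,\chi_n([l])\,\chi_n([l']).$$
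*If $k\notin\mathbb Z$ and $d\mid n$, then $r_{i,n}\neq0$.*

*Proof.* We have
$$\check EF^nv_\lambda=-\frac{(1-q^{2n})(1-q^{2n}y)}{(q-q^{-1})^2}\,F^{n-1}v_\lambda.$$
Therefore
$$c_{n\alpha}=\frac{(-q)^n(q-q^{-1})^{2n}}{(q^2;q^2)_n(q^2y;q^2)_n}\,\pi_\lambda(F^n)\otimes\pi_\lambda(F^n).$$
The element $\pi_\lambda(F^n)$ is a monic polynomial of degree $n$ in $B$. At $y=q^{-2n}$ it kills a cyclic vector of the $n$-dimensional simple module, so it is the characteristic polynomial of $B$ on that module. The eigenvalues there are $[n-1],[n-3],\dots,[1-n]$ by [Koo93, §4]. This proves the first formula.

If $d\nmid n$, both sides of the second formula vanish. For $n=dm$, formula (3.2) gives
$$r_{i,n}=\frac{(tp^{-m};p)_{2m}(p/t)^m}{(p;p)_m(p^{1-m};p)_{m-1}}=\frac{q^{n}(q-q^{-1})^{2m}}{(p;p)_m(p^{1-m};p)_{m-1}}\prod_{s=-m}^{m-1}[d(k+s)].$$
This is nonzero for $k\notin\mathbb Z$. For $d=1$ the last product is $(-1)^n\chi_n([k])\chi_n([1-k])$. For $d=2$ it is $\chi_n([2k-1])$, and
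$$(q^2;q^2)_{n}(q^{2-2n};q^2)_{n-1}=(p;p)_m(p^{1-m};p)_{m-1}(q-q^{-1})^{n}\chi_n(0).$$
The second formula follows in both cases. ∎

### 4.2. The Comparison Theorem

**Theorem 4.2.** *Let $V,V'$ be $\mathbf B$-modules, $N\subset V\otimes V'$ a subspace, and $u\in N$. Assume that:*

1. *every $c_\gamma$ preserves $N$, and $c_\gamma N=0$ for $\gamma\notin Q_d$;*
2. *for all $i\in I$ and all $n$ divisible by $d_{\alpha_i}$, the operator $R_{i,n}$ is injective on $N$ and $R_{i,n}u=r_{i,n}u$.*

*Then $\Psi u=G\,\Delta^-\,\phi\,u$.*

*Proof.* Regard $\Psi$ as a resonant series with values in $\operatorname{End}(N)$.

**Claim 1.** *$R_{\beta,n}u=r_{\beta,n}u$ for all $\beta\in\mathcal R^+$ and $n\ge1$.*

If $d_\beta\nmid n$, then $n\beta\notin Q_d$ and both sides vanish. So assume $d_\beta\mid n$.

For regular $\nu\in P_d$ put
$$\mathcal R(\nu)=\{\alpha>0:\langle\alpha^\vee,\nu\rangle>0\},\qquad \Pi_\nu(y)=\prod_{\alpha\in\mathcal R(\nu)}(1-y^\alpha/y_\nu^\alpha).$$
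By (R1), $\Pi_\nu\Psi$ is regular at $y_\nu$. Set $\Psi^\sharp(\nu)=e^\nu(\Pi_\nu\Psi)(y_\nu)$.

Let $\langle\beta^\vee,\nu\rangle=n$, and suppose that one of the following holds:

- (a) $\beta$ is simple;
- (b) $\mathcal R(s_\beta\nu)=\mathcal R(\nu)\setminus\{\beta\}$, and $R_{\beta,n}$ and $r_{\beta,n}$ are regular at $y_\nu$.

In both cases $\Pi_\nu(y)/(1-q_\beta^{2n}y^\beta)$ equals $\Pi_{s_\beta\nu}(s_\beta y)$ on $H_{\beta,n}$. In case (a) this holds because $s_\beta$ permutes the other positive roots. In case (b) it holds because $s_\beta$ is a translation on $H_{\beta,n}$. Thus (R2) gives
$$\Psi^\sharp(\nu)=\Psi^\sharp(s_\beta\nu)\,R_{\beta,n}(y_\nu). \tag{4.3}$$

Let $\nu_-$ be the antidominant element of $W\nu$. Repeated use of case (a) gives
$$\Psi^\sharp(\nu)=e^{\nu_-}\Psi(y_{\nu_-})\,\mathbf R(\nu),$$
where $\mathbf R(\nu)$ is a product of operators $R_{i,m}$ with $d_{\alpha_i}\mid m$. The same holds for $\phi$, with the corresponding product $\mathbf r(\nu)$ of the $r_{i,m}$. By assumption, $\mathbf R(\nu)$ is injective and $\mathbf R(\nu)u=\mathbf r(\nu)u$.

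In case (b), the coefficient of $e^{\nu_-}$ in (4.3) and in its analogue for $\phi$ gives
$$\mathbf R(\nu)=\mathbf R(s_\beta\nu)R_{\beta,n}(y_\nu),\qquad \mathbf r(\nu)=\mathbf r(s_\beta\nu)\,r_{\beta,n}(y_\nu).$$
So the injective operator $\mathbf R(s_\beta\nu)$ kills $R_{\beta,n}(y_\nu)u-r_{\beta,n}(y_\nu)u$, and this vector is zero.

The weights $\nu\in P_d$ with $\langle\beta^\vee,\nu\rangle=n$ form a coset of a lattice of corank one. The points $y_\nu$ are therefore Zariski dense in $H_{\beta,n}$. Regularity of $\nu$ and condition (b) exclude only finitely many proper closed subsets. This proves Claim 1.

**Claim 2.** *The coefficients $\psi_\gamma$ of $\phi^{-1}\Psi u$ are constant.*

Assume this for all $\delta<\gamma$, and put $\Theta=\Psi u-\phi\sum_{\delta<\gamma}\psi_\delta e^{-\delta}$. Its coefficient is zero at every $\delta<\gamma$ and equals $\psi_\gamma$ at $\gamma$. Its poles are simple, and Claim 1 gives
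$$\operatorname{res}_{\alpha,n}\Theta(y)=r_{\alpha,n}(y)\,e^{-n\alpha}\,\Theta(s_\alpha y).$$
Hence $\psi_\gamma$ has no poles on $T$. By (R3) it is constant, which proves Claim 2.

Finally we evaluate at $\infty$, using Proposition 3.1(2) and Corollary 3.2. ∎

# Part 2. Examples and classification

## 5. Examples

### 5.1. The Spin Module

Call a root *metaplectic* if it is long, or if $\mathcal R$ is simply laced or of type $\mathsf G_2$. Let $I_{\mathrm m}\subset I$ index the metaplectic simple roots.

**Definition 5.1.** Let $S$ be a simple module over the algebra with generators $\xi_i$ $(i\in I_{\mathrm m})$ and relations
$$\xi_i^2=1,\qquad \xi_i\xi_j=(-1)^{a_{ij}}\xi_j\xi_i.$$
The *spin module* is $S$, with $B_i$ acting as $[\frac12]_i\,\xi_i$ for $i\in I_{\mathrm m}$ and as $0$ otherwise.

We check (2.1). There is nothing to prove if $j\notin I_{\mathrm m}$, so let $j\in I_{\mathrm m}$. If $a_{ij}$ is even, then $B_i$ and $B_j$ commute, so $\theta_0B_j=0$. If $a_{ij}$ is odd, then $i\in I_{\mathrm m}$ and they anticommute. In that case
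$$\theta_1B_j=\big((2+[2]_i)[\tfrac12]_i^2-1\big)B_j=0 .$$

The module $S$ is not integrable, because $[\frac12]_i$ is not a $q$-integer. It deforms the pseudospherical $K$-type of [ABPTV07]. For the classical Clifford construction see [HKL15], and for type $\mathsf A$ see [GK91].

### 5.2. A Quantum Shimura Correspondence

**Theorem 5.2.** *Let $d_\alpha=1$ for metaplectic roots and $d_\alpha=2$ otherwise, and let $k=\frac12$. For $u=\mathrm{id}_S\in S\otimes S^*$,*
$$\Psi u=\prod_{\substack{\alpha>0\\ \text{metaplectic}}}\frac{(-q_\alpha e^{-\alpha};q_\alpha^2)_\infty}{(-e^{-\alpha};q_\alpha^2)_\infty}\;\phi\;u .$$

*Proof.* Let $f\in\mathbf U^-_{-\gamma}$ with $\gamma=\sum\gamma_i\alpha_i$. By (2.2), every monomial in $\pi_\lambda(f)$ has degree congruent to $\gamma_i$ modulo 2 in $B_i$. So $\pi_\lambda(f)$ acts on $S$ as zero if $\gamma\notin Q_d$, and as a multiple of $\prod_{i\in I_{\mathrm m}}\xi_i^{\gamma_i}$ otherwise. The square of this product is $\pm1$. Hence $N=\mathbb Cu$ satisfies condition (1) of Theorem 4.2.

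Each $\chi_n$ is even or odd. Thus $R_{i,n}$ acts on $u$ as $\kappa_n\chi_n([\frac12])^2$ for $i\in I_{\mathrm m}$, and as $\kappa_n\chi_n(0)^2$ otherwise. Lemma 4.1 now gives condition (2). The product in the statement is $G\Delta^-$. ∎

**Remark 5.3.** Let $\mathcal R$ be simply laced or of type $\mathsf G_2$. Then $\phi$ is also the zonal series of the split pair at $q^{1/2}$, with $e^{-2\alpha}$ replaced by $e^{-\alpha}$. The point $y$ is unchanged, so the infinitesimal character $\lambda+\rho$ is doubled, as in the classical Shimura correspondence. In types $\mathsf B,\mathsf C,\mathsf F$ we obtain the untwisted Macdonald functions of the dual root system.

In type $\mathsf G_2$ the factor $\theta_3$ allows $[\frac32]$ in place of $[\frac12]$ at the short simple root. This deforms the exceptional small $K$-type of [OSh17]. Its spherical function is again scalar. Its residues $\kappa_n\chi_n([\frac32])^2$ do not have the form in Lemma 4.1, so it is not a $\lambda$-independent multiple of any of the series $\phi$.

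### 5.3. The Parameters $k=\frac14$ and $k=\frac34$

**Theorem 5.4.** *Let $d=2$. Let $k_\alpha\in\{\frac14,\frac34\}$ for metaplectic roots and $k_\alpha=\frac12$ otherwise. For $V=S$, $V'$ trivial and every $u\in S$,*
$$\Psi u=\prod_{\alpha>0}\frac{(q_\alpha^2e^{-2\alpha};q_\alpha^4)_\infty}{(q_\alpha^{4k_\alpha}e^{-2\alpha};q_\alpha^4)_\infty}\;\phi\;u .$$

*Proof.* Take $N=S$. By (2.2), $\epsilon\circ\pi_\lambda$ vanishes on $\mathbf U^-_{-\gamma}$ unless $\gamma\in2Q$. This gives condition (1) of Theorem 4.2. We have $B_i^2=[2k_{\alpha_i}-1]_i^2$ on $S$, and $\chi_n$ is even for even $n$. So Lemma 4.1 gives condition (2). ∎

### 5.4. The Parameter $k=\frac32$

**Lemma 5.5.** *Let $V$ be the finite-dimensional $\mathbf U$-module deforming $\Lambda^{|I|}\mathfrak g$. It contains a vector $v\ne0$ of weight zero with $F_iE_iv=[2]_iv$ for all $i$.*

*Proof.* We use the monodromy theorem of [TL16] and [ATL24]. The Casimir connection on a finite-dimensional $\mathfrak g$-module has logarithmic poles on the root hyperplanes, with residues proportional to $e_\alpha f_\alpha+f_\alpha e_\alpha$. The theorem states that, over $\mathbb C[[\hbar]]$, its monodromy is equivalent to Lusztig's braid group action on the deformed module. The equivalence respects weight spaces.

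On the zero weight space, the square of the $i$-th braid generator has eigenvalue $q_i^{2s(s+1)}$ on the part belonging to the $(2s+1)$-dimensional modules of the $i$-th $\mathfrak{sl}_2$. These eigenvalues are distinct.

For every root $\alpha$, the line
$$\Lambda^{|I|}\mathfrak h=h_\alpha\wedge\Lambda^{|I|-1}(\ker\alpha)$$
lies in a three-dimensional module of the corresponding $\mathfrak{sl}_2$. It is also $W$-stable. So it is preserved by the monodromy, and the square of each generator acts on it with the eigenvalue for $s=1$. The corresponding line in the deformed module satisfies $F_iE_iv=[2]_iv$.

On an integral form of $V$ these are linear equations with coefficients in $\mathbb Z[q^{\pm1}]$. They have a nonzero solution for formal $q$, and hence for every value of $q$. ∎

**Theorem 5.6.** *Let $d=2$ and $k=\frac32$. For $V$ and $v$ as in Lemma 5.5 and $V'$ trivial,*
$$\Psi v=\prod_{\alpha>0}(1-q_\alpha^2e^{-2\alpha})\;\phi\;v .$$

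*Proof.* Take $N=\bigoplus_{\mu\in2Q}V_\mu$. Monomials of even degree in each $B_i$ preserve $N$, so (2.2) gives condition (1) of Theorem 4.2.

For each $i$, the space $N$ lies in a sum of odd-dimensional $U_{q_i}(\mathfrak{sl}_2)$-modules. There the eigenvalues of $B_i$ are even $q$-integers. For even $n$ the roots of $\chi_n$ are odd $q$-integers, so $R_{i,n}$ is injective on $N$. Finally $B_i^2v=[2]_i^2v$, and Lemma 4.1 applies with $l=2$. ∎

### 5.5. The Group Case and the Parameter $k=2$

In the group case we use the usual model of spherical functions as traces [EK94]. Let $V$ be any $\mathbf U$-module and $v\in V$ a vector of weight zero. For generic $\lambda$ there is a unique intertwiner $M(\lambda)\to M(\lambda)\,\hat\otimes\,V$ with leading coefficient $v$. Write $e^\lambda\Psi^{\mathrm{tr}}v$ for its trace, graded by weight.

The $i$-string of $\Psi^{\mathrm{tr}}v$ is the trace for $U_{q_i}(\mathfrak{sl}_2)$, and its coefficients are polynomials in $F_iE_i$ applied to $v$. Direct computation shows that the coefficient of $e^{-\alpha_i}$ is
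$$v-\frac{q_i-q_i^{-1}}{1-q_i^2y_i}\,F_iE_iv. \tag{5.1}$$

The rank one case of [EK94] gives the following.

> (EK) Let $F_iE_iv=[k]_i[k-1]_iv$, and put $p=q_i^2$, $t=p^k$, $z=e^{-\alpha_i}$. Then the $i$-string of $\Psi^{\mathrm{tr}}v$ is $v\,(pz;p)_\infty/(tz;p)_\infty$ times the series (3.2).

This holds for all complex $k$, because its coefficients are Laurent polynomials in $t$. For a positive integer $k$, the traces over finite-dimensional modules are given by the same formula, with Macdonald polynomials in place of (3.2).

**Proposition 5.7.** *Let $V$ and $v$ be as in Lemma 5.5, let $d=1$ and $k=2$, and put $\delta=e^\rho\prod_{\alpha>0}(1-q_\alpha^2e^{-\alpha})$. For $\mu\in P^+$, the trace over the simple module $L(\mu+\rho)$ with leading coefficient $v$ is $\delta P_\mu v$.*

*Proof.* We may work over $\mathbb R$. Let $\mathcal T$ be the span of the $V_0$-valued traces over finite-dimensional simple $\mathbf U$-modules. Let $\mathcal T_i\supset\mathcal T$ be the corresponding space for the $i$-th Levi subalgebra of rank one. By (EK),
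$$\mathcal T_i=\bigoplus_{s\ge0}e^{s\rho}(q_i^2e^{-\alpha_i};q_i^2)_s\,\mathbb R[P]^{s_i}\otimes\ker\big(F_iE_i-[s]_i[s+1]_i\big)\big|_{V_0}.$$

Let $e^\nu w$ be a maximal term of an element of $\bigcap_i\mathcal T_i$. This formula shows that $\nu$ is dominant and that $E_i^{\langle\alpha_i^\vee,\nu\rangle+1}w=0$ for all $i$. These are the conditions for $w$ to be the leading coefficient of an intertwiner $L(\nu)\to L(\nu)\otimes V$. Subtracting its trace and repeating, we obtain $\mathcal T=\bigcap_i\mathcal T_i$.

The contravariant form on $V_0$ is positive definite, and the $F_iE_i$ are symmetric for it. So the orthogonal projection onto $\mathbb Rv$ preserves each $\mathcal T_i$, and hence $\mathcal T$. Its image on $\mathcal T$ contains $\delta\,\mathbb R[P]^Wv$. Comparing maximal terms shows that it equals this space.

By the orthogonality theorem of [EK94] and [Kir95, Chapter 2], traces over non-isomorphic simple modules are orthogonal for the positive definite form
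$$\operatorname{ct}\Big((f,\overline{f'})\prod_{\alpha\in\mathcal R}(1-e^\alpha)\Big).$$
On $\delta\,\mathbb R[P]^Wv$ this is a multiple of Macdonald's form for $k=2$. Thus both $\delta P_\mu v$ and the trace in question have leading term $e^{\mu+\rho}v$, and both are orthogonal to all elements of $\mathcal T$ with lower exponents. Their difference is such an element, so it vanishes. ∎

## 6. Geometric Parameters

### 6.1. Statement

From now on $\mathcal R$ is simply laced, and $P_\mu$ $(\mu\in P^+)$ denotes the Macdonald polynomial of $\mathcal R$ with parameters $0<p,t<1$. We write $t=p^k$, so that $k>0$.

**Definition 6.1.** The pair $(p,t)$ is *geometric for the split pair* if there exist

- a value of $q$, $\mathbf B$-modules $V,V'$ and a vector $0\ne u\in V\otimes V'$,
- a complex weight $\lambda_0$, an integer $d\ge1$ and scalars $a_i\in\mathbb C^\times$,
- a $V\otimes V'$-valued power series $g$ in the $e^{-\alpha_i}$,

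such that
$$\Psi(y_{\lambda_0+d\mu+\rho})\,u=g\cdot\big(e^{-\mu}P_\mu\big)\Big|_{e^{-\alpha_i}\mapsto a_ie^{-d\alpha_i}} \tag{6.1}$$
holds in each fixed degree for all $\mu\in P^+$ sufficiently far from the walls. It is *geometric for the group case* if the same holds for $\Psi^{\mathrm{tr}}$ and a nonzero weight zero vector $u$ of some $\mathbf U$-module. It is *geometric* if either condition holds.

**Remark 6.2.** Suppose that a family of elementary spherical functions of the simple modules $L(\lambda_0+d\mu)$ equals a fixed function times $P_\mu$. This is the form of the identifications in [EK94], [Let04] and [OS05]. Then (6.1) holds, because $M(\lambda)$ and $L(\lambda)$ agree to any fixed depth when $\mu$ is far from the walls.

In type $\mathsf E$, the split pair and the group case are the only symmetric pairs with restricted root system $\mathcal R$. Their coideal subalgebras are unique up to torus automorphisms [MS25, §5], and the scalars $a_i$ absorb this freedom.

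**Theorem 6.3.** *Let $\mathcal R$ be of type $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$. Then $(p,p^k)$ is geometric if and only if $k\in\{\frac14,\frac12,\frac34,1,\frac32,2\}$.*

The proof occupies the rest of this section.

### 6.2. Consequences in Rank One

**Lemma 6.4.** *Suppose that (6.1) holds and $k\notin\{1,2\}$.*

1. *For the split pair we have $d\in\{1,2\}$. Let $(l,l')$ be as in (4.2), and put $X=B_i\otimes1$ and $X'=1\otimes B_i$. Then for every $i$,*
$$(X^2+X'^2)u=([l]^2+[l']^2)u,\qquad X^2X'^2u=[l]^2[l']^2u. \tag{6.2}$$
*If $d=2$, then also $XX'u=0$.*
2. *For the group case we have $F_iE_iu=[k][k-1]u$ for every $i$.*

*Proof.* Fix $i$, put $\mu_i=\langle\alpha_i^\vee,\mu\rangle$, and compare $i$-strings in (6.1).

(1) For $n<d$ the vector $c_{n\alpha_i}u$ does not depend on $\mu$, so $R_{i,n}u=0$. By (R2) and (3.2), the identity in degree $d$ reads
$$\text{const}+\frac{R_{i,d}u}{1-q^{2d}y_i}=\text{const}+\frac{a_i\,r\,u}{1-p^{1-\mu_i}/t}. \tag{6.3}$$
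Here $r\neq0$ because $t\ne1,p$, and $y_i$ is a fixed multiple of $q^{-2d\mu_i}$.

Letting $\mu_i\to\infty$ shows that the two constants agree. Hence $R_{i,d}u\neq0$, and the two denominators are proportional as functions of $\mu_i$. This forces $p=q^{2d}$ and $y_i=p^{-\mu_i}/t$. By (4.1), every $R_{i,n}$ is a multiple of $R_{i,1}$ or of $R_{i,2}$, so $d\le2$.

The two strings now agree as rational functions of $y_i$. Taking residues gives $R_{i,dm}u=a_i^m\,r_{i,dm}u$ for all $m$. By (4.1) and Lemma 4.1, the identity
$$(X^2-x)(X'^2-x)u=a_i^{2/d}\,([l]^2-x)([l']^2-x)u$$
holds at $x=[n+1]^2$ whenever $n=0$ or $r_{i,n}\ne0$.

For $d=1$ this gives the three values $x=1,[2]^2,[3]^2$, since $k\neq1,2$. For $d=2$ it gives $x=1,[3]^2$. In that case the identity also holds at $x=0$, because $R_{i,1}u=0$ means $XX'u=0$. Both sides are quadratic in $x$, so they agree identically, and (6.2) follows.

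(2) If $d>1$, then (5.1) gives $F_iE_iu=0$. By (EK) the whole string is then independent of $y_i$, which contradicts $r\neq0$. So $d=1$.

Comparing (5.1) with the right side of (6.3), we find as before that $p=q^2$ and $y_i=p^{-\mu_i}/t$, and also that $F_iE_iu=cu$ for some scalar $c$. Put $c'=[k][k-1]\ne0$. By (EK) and Lemma 4.1, the first two residues give
$$c=a_ic',\qquad c(c-[2])=a_i^2c'(c'-[2]).$$
Hence $a_i=1$ and $c=c'$. ∎

### 6.3. The Split Pair

**Proposition 6.5.** *Let $\mathcal R$ have rank at least two. If $(p,p^k)$ is geometric for the split pair and $k\notin\{\frac12,1,\frac32,2\}$, then $k\in\{\frac14,\frac34\}$.*

*Proof.* Choose adjacent nodes $i,j$. We say that a vector has *label* $m\in\mathbb R$ if $B_i$ acts on it by $[m]$. By (2.1), $B_j$ acts on labelled vectors as $B^++B^-$, where $B^\pm$ changes the label by $\pm1$. Put $\{x\}=q^x+q^{-x}$. The label-preserving part of the relation with $i$ and $j$ interchanged is
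$$\{m-1\}B^+B^--\{m+1\}B^-B^+=[m]\qquad\text{on vectors of label } m. \tag{6.4}$$

Let $m>m'\ge0$ be the two numbers $|l|,|l'|$. They differ because $k\neq\frac12$. By Lemma 6.4(1), $u$ is a sum of joint eigenvectors of $B_i\otimes1$ and $1\otimes B_i$, with labels among $(\pm m,\pm m')$ and $(\pm m',\pm m)$. The equations (6.2) are unchanged if we exchange $V$ and $V'$, or negate all generators in one of them. So we may assume that the component $w$ with labels $(m,m')$ is nonzero.

Take the components with labels $(m\pm2,m')$ in the first equation of (6.2) for the node $j$. A component of $u$ other than $w$ can contribute only if $m\in\{1,2\}$ or $m\pm m'=2$. By (4.2) this would require $k\in\{1,\frac32,2\}$. Therefore, acting on the first tensor factor,
$$(B^+)^2w=(B^-)^2w=0.$$

Put $A=B^+B^-$ and $A'=B^-B^+$. Applying (6.4) to $B^-w$ and to $B^+w$ gives
$$A\big(\{m\}A-[1-m]\big)w=0,\qquad A'\big(\{m\}A'-[1+m]\big)w=0 .$$
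By (6.4), $A$ and $A'$ have a common eigenvector in $\mathbb C[A]w$. On it $A'\ge0$, so $\{m-1\}A=[m]+\{m+1\}A'>0$. Hence $A=[1-m]/\{m\}$, and (6.4) becomes
$$[2-2m]=[2m]\qquad\text{or}\qquad[2-2m]=[2m]+[2m+2].$$
The function $[x]$ is increasing and $m>0$. So the second equation is impossible, and the first gives $m=\frac12$.

For $d=1$ we have $m=\max(k,|1-k|)>\frac12$. Hence $d=2$ and $|2k-1|=\frac12$. ∎

### 6.4. The Group Case

We use Kostant's theorem [Kos75] in the following form. Let $\mathbf L\subset\mathbf U$ be a Levi subalgebra, and let $X$ lie in a finite-dimensional $\operatorname{ad}(\mathbf L)$-module with weights $\eta$. Suppose a weight vector $w$ has infinitesimal character $\ell$ for $\mathbf L$. Then
$$\prod_\eta\big(z-z(\ell+\eta)\big)\,Xw=0\qquad\text{for all central } z\in\mathbf L. \tag{6.5}$$
The classical proof applies to quantum groups: the underlying identity can be checked on tensor products with Verma modules, which have Verma flags. By filtration, the statement extends to generalised infinitesimal characters.

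**Proposition 6.6.** *Let the node $0$ have three neighbours $1,2,3$. Let $v\ne0$ be a weight zero vector of a $\mathbf U$-module with*
$$F_iE_iv=[j][j+1]\,v\qquad(i=0,1,2,3),$$
*where $j\in\mathbb R$. Then $j\in\{-2,-1,-\frac12,0,1\}$.*

*Proof.* Suppose not. Put $c_s=[s][s+1]$ and $c=c_j$. Then $c_{j+1/2}\ne c_{j-1/2}$, and the numbers $c_{j-1},c_j,c_{j+1}$ are distinct and nonzero.

We say that a vector has *$i$-spin* $s$ if the $i$-th rank one Casimir element acts on it by $c_s$. If $K_i$ acts on such a vector by $q^n$, then
$$F_iE_i=[s-\tfrac n2][s+1+\tfrac n2],\qquad E_iF_i=[s+\tfrac n2][s+1-\tfrac n2].$$
In particular, $F_i$ is injective on vectors with $n=1$ and $i$-spins $j\pm\frac12$. By (6.5), a generator adjacent to $i$ changes $i$-spins by $\pm\frac12$.

For $a\in\{1,2,3\}$ write $E_av=(E_av)_++(E_av)_-$, where the two terms have $0$-spins $j\pm\frac12$. Put
$$b_\pm=\Big(\frac{[j+1]}{[j]}\Big)^{\pm1},\qquad Y_a^\pm=E_0E_a-b_\pm E_aE_0 .$$
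Then $b_+\ne b_-$, and $F_0E_0$ acts on $(E_av)_\pm$ by $b_\pm c$. Hence
$$F_0Y_a^\pm v=(b_\mp-b_\pm)\,c\,(E_av)_\mp . \tag{6.6}$$
By injectivity of $F_0$, the vector $Y_a^\pm v$ has $0$-spin $j\mp\frac12$, and it vanishes if and only if $(E_av)_\mp=0$. The substitution $j\mapsto-1-j$ preserves our assumptions and interchanges the two signs.

**Claim 1.** *We can write $v=v^++v^-$, where $v^\pm$ have $0$-spin $j$ and $1$-spin $j$, and $Y_1^\pm v^\pm=0$.*

Interchanging the nodes $0$ and $1$ above shows that $Y_1^\pm v$ has $1$-spin $j\pm\frac12$. By (6.6), $(E_1v)_\mp$ has $1$-spins in $\{j,j\pm1\}$. The sum of these two vectors has $1$-spin $j$, so each of them does.

Put $v^\pm=c^{-1}F_1(E_1v)_\pm$. These vectors have $1$-spin $j$, their sum is $v$, and $E_1v^\pm=(E_1v)_\pm$. The $0$-spins of $v^\pm$ lie in $\{j,j\pm1\}$, so the same argument shows that both have $0$-spin $j$. Now (6.6), applied to $v^\pm$, proves Claim 1.

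**Claim 2.** *The vectors $v^\pm$ also have $2$-spin $j$ and $3$-spin $j$.*

Let $\mathbf L$ be the copy of $U_q(\mathfrak{sl}_3)$ for the nodes $0,1$. Its infinitesimal characters are determined by the two central elements attached to the three-dimensional modules. These elements lie in $\sum_{\gamma\le\alpha_0+\alpha_1}\mathbf U^-_{-\gamma}\mathbf U^0\mathbf U^+_\gamma$.

Both $F_1F_0E_1E_0$ and $F_0F_1E_0E_1$ act on $v^\pm$ by $c^2$, and $E_0E_1v^\pm=b_\pm E_1E_0v^\pm$. So the two central elements act on $v^\pm$ by universal rational functions of $q^j$. For positive integers $j$, the same relations hold for the zero weight vectors of the $3j$-th symmetric power of $\mathbb C^3$ and of its dual. Hence the infinitesimal characters of $v^+$ and $v^-$ are, in some order,
$$\ell=(2j+1,\,-j,\,-j-1)\qquad\text{and}\qquad-\ell .$$

For $a=2,3$ we have $(F_aE_a-c)v^+=-(F_aE_a-c)v^-$. The elements $E_a$ and $F_aK_a$ generate dual three-dimensional $\operatorname{ad}(\mathbf L)$-modules. By (6.5), $F_aE_a$ therefore shifts infinitesimal characters by roots or by zero. If the two sides above were nonzero, then for some permutation $\tau$ all entries of $\ell+\tau\ell$ would be integers in $[-2,2]$.

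We may assume $j>-\frac12$. If $\tau$ fixes the first coordinate, then $4j+2\le2$ and $2j\in\mathbb Z$, so $j=0$. Otherwise the first entry is $j$ or $j+1$, so $j$ is an integer and $j\ge2$. But then another entry is at most $-2j\le-4$. Both cases are impossible, which proves Claim 2.

**Claim 3.** *Let $a,a'\in\{1,2,3\}$ be distinct. If $Y_a^\pm v=0$, then $Y_{a'}^\mp v=0$.*

By symmetry assume $Y_a^+v=0$. On the vector $Y_a^+E_{a'}v$, the element $K_{a'}$ acts by $q$, and the $a'$-spins are $j\pm\frac12$. Applying $F_{a'}$ gives $cY_a^+v=0$. Hence $Y_a^+E_{a'}v=0$.

Put $x_\pm=(E_{a'}v)_\pm$ and $w_\pm=E_ax_\pm$. Applying $F_0$ to $Y_a^+E_{a'}v=0$ gives
$$(F_0E_0-c)(w_++w_-)=c\,(b_+^2-1)\,w_+ . \tag{6.7}$$
On these vectors $F_0E_0$ is the Casimir element. The $0$-spins of $w_\pm$ lie in $\{j,j\pm1\}$.

The spin $j$ part of (6.7) shows that $w_+$ has no component of spin $j$. The spin $j+1$ part then gives $(c_{j+1}-cb_+^2)w_+=0$. Since $c_{j+1}-cb_+^2=-b_+\ne0$, we conclude that $E_ax_+=w_+=0$.

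As $K_ax_+=x_+$, the $a$-th Casimir element kills $x_+$. On the other hand, $x_+$ is a linear combination of $E_{a'}v$ and $F_0E_0E_{a'}v$. So its $a$-spins lie in $\{j-1,j,j+1\}$, where the Casimir element is nonzero. Hence $x_+=0$, and (6.6) proves Claim 3.

By Claims 1 and 2 we may replace $v$ by a nonzero one of $v^\pm$. By symmetry we may then assume $Y_1^+v=0$. Claim 3 gives in turn
$$Y_2^-v=0,\qquad Y_3^+v=0,\qquad Y_1^-v=0 .$$
By (6.6), $E_1v=0$. So $cv=F_1E_1v=0$, a contradiction. ∎

### 6.5. Conclusion

*Proof of Theorem 6.3.* Each of the six values is geometric.

- For $k=1$ the Macdonald polynomials are the Weyl characters.
- For $k=\frac12$ use [Let04] or Theorem 5.2.
- For $k=\frac14,\frac34,\frac32$ use Theorems 5.4 and 5.6 together with Proposition 3.1(1), taking $\lambda_0=\rho_k-\rho$.
- For $k=2$ use Proposition 5.7.

In each case every base $p\in(0,1)$ is attained, since $p=q^2$ or $p=q^4$.

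Conversely, let $(p,p^k)$ be geometric. For the split pair, Proposition 6.5 shows that $k$ is in the list. For the group case, assume $k\ne1,2$. The Dynkin diagram has a node with three neighbours. So Lemma 6.4(2) and Proposition 6.6, with $j=k-1>-1$, give $k=\frac12$. ∎

## 7. Outlook

Theorem 4.2 is proved here for split pairs only. The non-integrable small $K$-types of the non-split pairs of types $\mathsf{BI}$, $\mathsf{DI}$, $\mathsf{EII}$, $\mathsf{EVI}$ and $\mathsf{EIX}$ would need a version of Proposition 2.5 for general Satake diagrams.

Section 5 gives new geometric parameters in types $\mathsf F_4$ and $\mathsf G_2$, but we have not classified them there. Nor have we considered parameters outside the range $0<p,t<1$.

Finally, it remains to describe the $\mathbf U$-modules that carry the individual polynomials $P_\mu$ for $k=\frac14$ and $k=\frac34$.
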